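\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\rca}{\mathsf{RCA}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\po}{\textsf{PO}}
\newcommand{\wpo}{\textsf{WPO}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\rng}{\mathsf{rng}}

\begin{document}

\title[A short reversal of the uniform Kruskal theorem]{A short reversal of the uniform Kruskal theorem over $\rca_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reverse mathematics, uniform Kruskal theorem, dilators, Higman's lemma, true stages, well partial order}

\begin{abstract}
The uniform Kruskal theorem of Freund, Rathjen, and Weiermann asserts that a large class of recursive data types is well partially ordered. These authors proved it equivalent to $\Pi^1_1$-comprehension in the presence of the chain antichain principle. Uftring removed this assumption by deriving arithmetical comprehension from the uniform Kruskal theorem in~$\rca_0$.

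We give a shorter proof of Uftring's result. It applies one closure property of Higman's order twice, and it ends with a bad sequence of words that is defined by a single formula. The infinite pigeonhole principle, the Kleene-Brouwer order, and ordinal exponentiation are no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

A word over an alphabet~$A$ is either empty or consists of a letter followed by a word. In this sense, the set~$A^*$ of words is a recursive data type: it is the least fixed point of $X \mapsto 1 + A \times X$. Finite trees arise in a similar way. The theorems of Higman and Kruskal show that both data types carry natural well partial orders. The \emph{uniform Kruskal theorem} makes the corresponding claim for every sufficiently regular transformation of well partial orders (see Definition~\ref{def:ukt}).

Reverse mathematics asks which set existence axiom is equivalent to such a statement, usually over the base system~$\rca_0$ (see~\cite{Simpson}). Freund, Rathjen, and Weiermann gave an answer that assumes the \emph{chain antichain principle}, by which every infinite partial order has an infinite chain or an infinite antichain:

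\begin{theorem}[{\cite[Theorem~5.12]{FRW}}]\label{thm:frw}
If the chain antichain principle is added to~$\rca_0$, then the uniform Kruskal theorem and $\Pi^1_1$-comprehension are provably equivalent.
\end{theorem}

They left open whether the extra assumption can be dropped. Freund and Uftring weakened it to the ascending descending sequence principle (cf.~\cite[Remark~2.7]{FU}), and Uftring eliminated it. His theorem is the subject of this article:

\begin{theorem}[{\cite[Theorem~1]{Uftring}}]\label{thm:main}
Over~$\rca_0$ alone, each of the following principles implies the other:
\begin{enumerate}[label=\alph*)]
\item $\Pi^1_1$-comprehension,
\item the uniform Kruskal theorem.
\end{enumerate}
\end{theorem}

The task is to derive arithmetical comprehension from~b), for then Theorem~\ref{thm:frw} becomes applicable. One would like to do this via Higman's lemma. However, the uniform Kruskal theorem can only be applied to $X \mapsto 1 + A \times X$ once we know that multiplication by~$A$ preserves well partial orders. The system~$\rca_0$ does not prove this for all well orders~$A$ (cf.~\cite[Section~5]{Uftring}).

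Uftring overcomes the obstacle as follows. He characterizes the infinite pigeonhole principle in terms of well orders and derives it using the transformations $X \mapsto \alpha + X$. He then strengthens the theorem of Girard and Hirst on ordinal exponentiation (cf.~\cite[Section~II.5]{Girard} and \cite[Theorem~2.6]{Hirst}). This involves a tree~$T_f$ with its Kleene-Brouwer order, a four-step extraction of ascending sequences, and a recursive family of maps into~$2^{T_f}$. Finally, he passes from exponentiation to Higman's order and to the fixed point of a second transformation.

Our proof is organized around the property that causes the obstacle. Call~$A$ a \emph{\wpo-factor} if $A \times X$ is a well partial order whenever~$X$ is one. We show:
\begin{enumerate}[label=(\arabic*)]
\item By the uniform Kruskal theorem, if~$A$ is a \wpo-factor, then so is~$A^*$. In particular, $\omega \cong 1^*$ is a \wpo-factor.
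\item For a standard linear order~$L_f$ associated with an injection~$f$, one can write down a bad sequence in~$L_f^*$.
\item If~$\omega$ is a \wpo-factor and the range of~$f$ does not exist, then~$L_f$ is a \wpo-factor.
\end{enumerate}
Hence, the range of~$f$ exists. These steps are proved from the definitions in Sections~\ref{sec:higman} to~\ref{sec:boot}, and no result of~\cite{Uftring} is assumed. As in that article, Theorem~\ref{thm:frw} is invoked only after arithmetical comprehension has been established.

Several ideas come from earlier work. The plan of applying the uniform Kruskal theorem twice, the second time with an alphabet that has many ascending sequences unless the range of~$f$ exists, is Uftring's. So is the distinction between bounded and unbounded sequences in step~(3). Lemma~\ref{lem:embedding} is a common generalization of \cite[Example~3.9]{FRW} and a lemma in \cite[Section~3]{Uftring}. The order~$L_f$ is folklore (cf.~\cite[Lemma~4.2]{MS}). It rests on Dekker's true stages~\cite{Dekker}, whose use in reversals is discussed in~\cite{FHMSV}. Descending sequences built from finite approximations to a range or a Turing jump appear in~\cite{Hirst} and~\cite{MM}. Our contribution consists of the product formulation~(1), the particular words in~(2), and the resulting shortcut.

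The same words also give a quick proof of Uftring's result on exponentiation. We record this in Section~\ref{sec:exp}, which is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}

We freely use primitive recursion, terminating searches, and $\Pi^0_1$-induction, all of which are available in~$\rca_0$ (cf.~\cite[Section~II.3]{Simpson}). We write~$\omega$ for~$\n$ with its usual order and~$1$ for the order with one element.

\begin{definition}
A sequence $(x_n)_{n \in \n}$ in a partial order is \emph{good} if $x_n \leq x_{n'}$ holds for some $n < n'$, and \emph{bad} if not. A partial order without bad sequences is a \emph{well partial order}. A map $g: X \to Y$ of partial orders is a \emph{quasi embedding} if $g(x) \leq g(x')$ always implies $x \leq x'$, and an \emph{embedding} if the converse holds as well.
\end{definition}

Quasi embeddings send bad sequences to bad sequences. Thus, any order that quasi embeds into a well partial order is itself a well partial order.

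\begin{definition}
The \emph{product} $X \times Y$ of two partial orders is ordered componentwise. Their \emph{sum} $X + Y$ is the disjoint union, in which elements from different summands are incomparable.

For a partial order~$A$, let~$A^*$ be the set of finite words $w = \langle w_0, \dots, w_{|w|-1} \rangle$ over~$A$. In \emph{Higman's order} (cf.~\cite{Higman}), we have $v \leq w$ if there is a strictly increasing map $h: \{0, \dots, |v|-1\} \to \{0, \dots, |w|-1\}$ with $v_i \leq w_{h(i)}$ for all $i < |v|$. Concatenation of words is denoted by $v * w$.
\end{definition}

In~$\rca_0$, the sum of two well partial orders is a well partial order, since every sequence has a subsequence within one summand. The next two definitions are taken from \cite[Sections~2 and~3]{FRW}.

\begin{definition}
Consider the category of partial orders and quasi embeddings. A \emph{\po-dilator} is an endofunctor~$W$ of this category that preserves embeddings and comes with a finite \emph{support} $\supp_X(\sigma) \subseteq X$ for each $\sigma \in W(X)$, subject to two conditions:
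\begin{enumerate}[label=\roman*)]
\item For quasi embeddings $g: X \to Y$, we have $\supp_Y(W(g)(\sigma)) = g[\supp_X(\sigma)]$.
\item For embeddings $g: X \to Y$, each $\tau \in W(Y)$ with $\supp_Y(\tau) \subseteq \rng(g)$ lies in the range of~$W(g)$.
\end{enumerate}
It is \emph{normal} if $\sigma \leq \tau$ in~$W(X)$ implies that each $x \in \supp_X(\sigma)$ satisfies $x \leq y$ for some $y \in \supp_X(\tau)$. It is a \emph{\wpo-dilator} if~$W(X)$ is a well partial order whenever~$X$ is one.
\end{definition}

In second-order arithmetic, a \po-dilator is coded by its restriction to finite orders. The dilators used below are computable from their parameters. Hence, their codes exist in~$\rca_0$ and recover them up to a computable isomorphism that respects supports (cf.~\cite[Example~2.6 and Theorem~2.11]{FRW}). We suppress this isomorphism.

\begin{definition}\label{def:ukt}
Let~$W$ be a normal \po-dilator. A partial order~$K$ and a bijection $\kappa: W(K) \to K$ form a \emph{Kruskal fixed point} of~$W$ if all $\sigma, \tau \in W(K)$ satisfy
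\begin{equation}\label{eq:fixed}
\kappa(\sigma) \leq \kappa(\tau) \iff \sigma \leq \tau \ \text{ or } \ \kappa(\sigma) \leq y \text{ for some } y \in \supp_K(\tau).
\tag{K}
\end{equation}
The \emph{uniform Kruskal theorem} is the assertion that, for every normal \wpo-dilator, there is a Kruskal fixed point $(K, \kappa)$ in which~$K$ is a well partial order.
\end{definition}

This is the formulation used in~\cite{Uftring}, and it is statement~(3) of \cite[Theorem~5.12]{FRW}.

\section{Deriving a product form of Higman's lemma}\label{sec:higman}

Recall that a partial order~$A$ is a \wpo-factor if $A \times X$ is a well partial order for every well partial order~$X$. On the way to arithmetical comprehension, we need only one consequence of the uniform Kruskal theorem:

\begin{proposition}[$\rca_0$]\label{prop:factor}
Assume the uniform Kruskal theorem. If~$A$ is a \wpo-factor, then so is~$A^*$. In particular, $\omega$ is a \wpo-factor.
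\end{proposition}

The idea is to let each word end in a label from a second order~$P$.

\begin{definition}
For partial orders~$A$ and~$P$, put
\begin{equation*}
W_{A,P}(X) := P + (A \times X).
\end{equation*}
An element $p \in P$ has empty support, and $(a, x) \in A \times X$ has support~$\{x\}$. For a quasi embedding $g: X \to Y$, the map $W_{A,P}(g)$ fixes each~$p$ and sends $(a, x)$ to~$(a, g(x))$.
\end{definition}

This is a normal \po-dilator. Indeed, $W_{A,P}(g)$ acts by~$g$ on the $X$-component and changes nothing else. So the construction is functorial, satisfies~i), and reflects or preserves the order whenever~$g$ does. For~ii), an element with support in~$\rng(g)$ has the form~$p$ or $(a, g(x))$, and is thus the image of~$p$ or $(a, x)$. Normality holds because comparable elements lie in the same summand and $(a, x) \leq (b, y)$ entails $x \leq y$.

\begin{lemma}[$\rca_0$]\label{lem:embedding}
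If $(K, \kappa)$ is a Kruskal fixed point of~$W_{A,P}$, then $A^* \times P$ quasi embeds into~$K$.
\end{lemma}
\begin{proof}
Define $e: A^* \times P \to K$ by the recursion
\begin{equation*}
e(\langle\rangle, p) := \kappa(p), \qquad e(\langle a \rangle * v, p) := \kappa\bigl((a, e(v, p))\bigr).
\end{equation*}
We use $\Pi^0_1$-induction on~$|w|$ to show that $e(v, p) \leq e(w, q)$ implies $v \leq w$ and $p \leq q$. Write $e(v, p) = \kappa(\sigma)$ and $e(w, q) = \kappa(\tau)$ as in the recursion. By~\eqref{eq:fixed}, there are three possibilities.

If $\sigma \leq \tau$ holds in the summand~$P$, then both words are empty and $p \leq q$.

If $\sigma \leq \tau$ holds in the summand $A \times K$, then $v = \langle a \rangle * v'$ and $w = \langle b \rangle * w'$ with $a \leq b$ and $e(v', p) \leq e(w', q)$. Inductively, we get $p \leq q$ and $v' \leq w'$, hence $v \leq w$.

If $\kappa(\sigma) \leq y$ holds for some $y \in \supp_K(\tau)$, then $w = \langle b \rangle * w'$ and $y = e(w', q)$. Inductively, we get $p \leq q$ and $v \leq w' \leq w$.
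\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Let~$A$ be a \wpo-factor and~$P$ a well partial order. For every well partial order~$X$, both summands of $W_{A,P}(X)$ are well partial orders. So~$W_{A,P}$ is a normal \wpo-dilator, and one of its Kruskal fixed points is a well partial order. By Lemma~\ref{lem:embedding}, the same is true of $A^* \times P$. As~$P$ was arbitrary, $A^*$ is a \wpo-factor. For the last claim, note that~$1$ is trivially a \wpo-factor and that $w \mapsto |w|$ is an isomorphism from~$1^*$ to~$\omega$.
\end{proof}

\section{Words over the order of stages}\label{sec:stages}

Throughout this section, $f: \n \to \n$ is an injection with $f(0) = 0$. Between numbers, $<$ and~$\leq$ always refer to the usual order, as does the word ``bounded''.

\begin{definition}[{cf.~\cite[Lemma~4.2]{MS}}]
Let $L_f := (\n, \preceq)$, where the strict relation~$\prec$ is defined as follows. For $a < b$, we put
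\begin{align*}
a \prec b \quad &\text{if $f(k) < f(a)$ for some~$k$ with $a < k \leq b$,}\\
b \prec a \quad &\text{if $f(k) \geq f(a)$ for all~$k$ with $a < k \leq b$.}
\end{align*}
\end{definition}

\begin{lemma}[$\rca_0$]
The relation~$\preceq$ is a linear order.
\end{lemma}
\begin{proof}
Distinct numbers are related in exactly one direction, so it suffices to exclude the two possible cycles on numbers $a < b < c$. We cannot have $a \prec b \prec c \prec a$, because a witness~$k$ for $a \prec b$ also witnesses $a \prec c$. Nor can we have $a \prec c \prec b \prec a$: the last two relations give $f(k) \geq f(a)$ for $a < k \leq b$ and $f(k) \geq f(b) \geq f(a)$ for $b < k \leq c$, so that $c \prec a$.
\end{proof}

The following construction takes over the role of ordinal exponentiation.

\begin{lemma}[$\rca_0$]\label{lem:bad}
There is a bad sequence in~$L_f^*$.
\end{lemma}
\begin{proof}
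Since $f(0) = 0$, we can define
\begin{equation*}
m(t, i) := \max\{k \leq t \mid f(k) \leq i\}, \qquad
w^t := \bigl\langle m(t, 0), m(t, 1), \dots, m(t, f(t+1)) \bigr\rangle.
\end{equation*}
Given $s < t$, let $i := \min\{f(k) \mid s < k \leq t\}$. As $i \leq f(s+1)$, the word~$w^s$ has a letter at position~$i$, namely $a := m(s, i)$. We have
\begin{equation*}
f(k) \geq i \geq f(a) \quad \text{for all~$k$ with $a < k \leq t$.}
\end{equation*}
For $k \leq s$, this is due to the maximality of~$a$, and for $k > s$, to the minimality of~$i$. Moreover, $f$ takes the value~$i$ at some~$k$ with $s < k \leq t$. So every $j \geq i$ satisfies $a \leq s < m(t, j) \leq t$. By the definition of~$\prec$, we obtain
\begin{equation}\label{eq:drop}
m(t, j) \prec m(s, i) \quad \text{for all $j \geq i$.}
\tag{$\ast$}
\end{equation}
A strictly increasing map~$h$ witnessing $w^s \leq w^t$ would satisfy $h(i) \geq i$ and $m(s, i) \preceq m(t, h(i))$, contrary to~\eqref{eq:drop}. Thus, $(w^t)_{t \in \n}$ is bad.
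\end{proof}

The next lemma is a form of the familiar fact that infinitely many true stages determine the range of~$f$. Here, $a$ is a \emph{true stage} if $f(k) > f(a)$ for all $k > a$.

\begin{lemma}[$\rca_0$]\label{lem:ascending}
Suppose that the range of~$f$ is not a set. Then every unbounded sequence $(a_n)_{n \in \n}$ of numbers has a subsequence that is strictly ascending in~$L_f$.
\end{lemma}
\begin{proof}
After passing to a subsequence, we have $a_0 < a_1 < \cdots$ and hence $n \leq a_n$. Assume that, for some~$N$, all~$a_n$ with $n \geq N$ are true stages. Then $f(a_N) < f(a_{N+1}) < \cdots$, so that $f(k) > f(a_{N+y}) \geq y$ holds whenever $k > a_{N+y}$. Hence, $y$ is a value of~$f$ precisely if $f(k) = y$ for some $k \leq a_{N+y}$. The range of~$f$ now exists by $\Delta^0_1$-comprehension, against our hypothesis.

As~$f$ is injective, it follows that for every~$N$, there are $n \geq N$ and $k > a_n$ with $f(k) < f(a_n)$. By repeatedly searching for such pairs, we obtain a sequence $((n_i, k_i))_{i \in \n}$ with
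\begin{equation*}
n_i \leq a_{n_i} < k_i \leq n_{i+1} \quad \text{and} \quad f(k_i) < f(a_{n_i}).
\end{equation*}
For $i < j$, we get $a_{n_i} < k_i \leq a_{n_j}$. So~$k_i$ witnesses $a_{n_i} \prec a_{n_j}$.
\end{proof}

\section{Obtaining arithmetical comprehension}\label{sec:boot}

Over~$\rca_0$, arithmetical comprehension is equivalent to the statement that the range of every injection $g: \n \to \n$ is a set (cf.~\cite[Lemma~III.1.3]{Simpson}). It is enough to treat injections that fix~$0$, since we may replace~$g$ by the function~$f$ with $f(0) := 0$ and $f(k+1) := g(k) + 1$.

\begin{lemma}[$\rca_0$]\label{lem:aca}
Arithmetical comprehension follows from the uniform Kruskal theorem.
\end{lemma}
\begin{proof}
Assume the uniform Kruskal theorem, and suppose that~$f$ is an injection with $f(0) = 0$ whose range is not a set. We claim that~$L_f$ is a \wpo-factor. Let~$X$ be a well partial order and $((a_n, x_n))_{n \in \n}$ a sequence in $L_f \times X$.

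If $(a_n)_{n \in \n}$ is unbounded, Lemma~\ref{lem:ascending} provides a subsequence whose first components ascend in~$L_f$. Its second components form a good sequence in~$X$. So the given sequence is good.

If $(a_n)_{n \in \n}$ is bounded by~$N$, let~$r(a)$ be the number of $b \leq N$ with $b \prec a$. Since~$L_f$ is linear, $r(a) \leq r(a')$ implies $a \preceq a'$ for $a, a' \leq N$. By Proposition~\ref{prop:factor}, the sequence $((r(a_n), x_n))_{n \in \n}$ is good in $\omega \times X$. So the given sequence is good in this case, too.

This proves the claim. A second application of Proposition~\ref{prop:factor} shows that $L_f^* \cong L_f^* \times 1$ is a well partial order, which contradicts Lemma~\ref{lem:bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both a) and~b) imply arithmetical comprehension, the former trivially and the latter by Lemma~\ref{lem:aca}. Arithmetical comprehension yields Ramsey's theorem for pairs (cf.~\cite[Section~III.7]{Simpson}). Coloring pairs according to comparability, we obtain the chain antichain principle. Thus, under either assumption, Theorem~\ref{thm:frw} applies and gives the other.
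\end{proof}

\section{A by-product on exponentiation}\label{sec:exp}

For a linear order~$\alpha$, let~$2^\alpha$ consist of the strictly descending words over~$\alpha$. They are compared lexicographically, with proper initial segments counting as smaller. By adding positions to the letters from Lemma~\ref{lem:bad}, we recover the intermediate result that our proof has bypassed:

\begin{theorem}[{\cite[Theorem~2]{Uftring}}]
Over~$\rca_0$, each of the following principles implies the other:
\begin{enumerate}[label=\alph*)]
\item arithmetical comprehension,
\item if~$\alpha$ is a well order and every infinite subset of~$\alpha$ contains a strictly ascending sequence, then~$2^\alpha$ is a well order.
\end{enumerate}
\end{theorem}
\begin{proof}
Under~a), the order~$2^\alpha$ is well-founded for every well order~$\alpha$, by \cite[Theorem~2.6]{Hirst}. Now suppose that a) fails, and take an injection~$f$ with $f(0) = 0$ whose range is not a set. We order
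\begin{equation*}
\alpha := \{(a, i) \in \n \times \n \mid i \leq f(a+1)\}
\end{equation*}
linearly by placing $(a, i)$ below $(b, j)$ if $a \prec b$, or if $a = b$ and $i > j$. For each~$N$, the pairs in~$\alpha$ with $a \leq N$ form a finite set. So an injective sequence in~$\alpha$ has unbounded first components and, by Lemma~\ref{lem:ascending}, a strictly ascending subsequence. This shows that~$\alpha$ satisfies both hypotheses of~b).

With~$m$ as in the proof of Lemma~\ref{lem:bad}, put
\begin{equation*}
u^t := \bigl\langle (m(t, i), i) \bigm| i \leq f(t+1) \bigr\rangle.
\end{equation*}
Each letter $(a, i)$ of~$u^t$ lies in~$\alpha$. This is immediate for $a = t$, while for $a < t$, the maximality of~$a$ gives $f(a+1) > i$. If $(a, i)$ is followed by $(b, i+1)$, then $a \leq b \leq t$, and $f(k) > i \geq f(a)$ holds for $a < k \leq b$. Thus $b \preceq a$, and we conclude $u^t \in 2^\alpha$.

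Finally, let $i := f(t+1)$ be the last position of~$u^t$. We have $m(t+1, j) = m(t, j)$ for $j < i$. Also, \eqref{eq:drop} for the pair $t < t+1$ gives $m(t+1, i) \prec m(t, i)$. So either~$u^{t+1}$ is a proper initial segment of~$u^t$, or the two words first differ at position~$i$, where~$u^{t+1}$ has the smaller letter. Hence, $(u^t)_{t \in \n}$ descends in~$2^\alpha$, and b) fails.
\end{proof}

\end{document}
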